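# Optimal quantum sign permutation polytopes and the radius of the multipartite separable ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sign permutation polytope centred on a quantum state can certify that the entanglement type of the state survives noise. We determine how large such a polytope may be if it is centred on the maximally mixed state and is fully separable in every orientation. This amounts to finding the largest fully separable Hilbert–Schmidt ball. For $N$ qubits we prove that its radius is exactly $(2^N\lceil 3^N/4\rceil)^{-1/2}$. We also find the exact radius in arbitrary local dimensions when $N\ge 12$, and find it up to a small constant factor otherwise. We close with a robustness radius for state identification whose constant is optimal.

## 1. Introduction

One of the oldest ways to measure a convex body is to inscribe a simpler body in it. The method suits quantum information theory, where entanglement classes are convex sets with intractable boundaries. An inscribed polytope or ball is a region of states whose class is known without further calculation.

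Wilmott *et al* (2010) inscribed sign permutation polytopes for this purpose. For a state on a $d$-dimensional space, their algorithm searches for a cross-polytope with vertices at distance $\alpha$, and it certifies a ball of radius $\alpha/\sqrt{d^2-1}$. Later membership algorithms (Kampermann *et al* (2012), Shang and Gühne (2018)) rely on the separable ball around the maximally mixed state, whose existence is due to Życzkowski *et al* (1998). Gurvits and Barnum (2002) found its radius for two parties. For more parties the radius has remained unknown, even for three qubits; see Zurel and Davis (2026) for a recent statement of the problem.

We solve this problem for any number of qubits, and for twelve or more parties of any dimensions. For example, every three-qubit state of purity at most $1/7$ is fully separable. For qubits the result closes a constant gap left by Hildebrand (2006, 2007). For larger local dimensions it closes an exponential gap left by Gurvits and Barnum (2005) and Aubrun and Szarek (2006).

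Section 2 fixes notation. Section 3 recalls the known bounds and proves, by a degree argument, that an example of Hildebrand is optimal. Section 4 reduces larger local dimensions to qubits and contains the main theorem. Section 5 applies the theorem to sign permutation polytopes and to state identification.

## 2. Preliminaries

### 2.1. Polytopes & orientations

Consider $N\ge2$ parties of dimensions $\mathbf d=(d_1,\dots,d_N)$, with every $d_i\ge2$. Put $d=d_1\cdots d_N$, $n=d^2-1$ and $\varrho_*=I/d$. We write $|\cdot|$ for the Euclidean norm of a vector and $\|\cdot\|_{\rm HS}$ for the Hilbert–Schmidt norm.

For $a\in\mathbb R^n$, the *sign permutation polytope* $\mathcal V_{\pm\pi(a)}$ is the convex hull of the vectors obtained from $a$ by permuting coordinates and changing signs. An *orientation* is an orthonormal basis $F_1,\dots,F_n$ of the traceless Hermitian operators. It identifies these operators with $\mathbb R^n$, and so defines a polytope $\varrho+\mathcal V_{\pm\pi(a)}$ around each state $\varrho$.

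### 2.2. Separable states & block-positive operators

Let $\mathcal S$ be the set of fully separable states. Let $r(\mathbf d)$ be the radius of the largest Hilbert–Schmidt ball of unit-trace Hermitian operators that is centred at $\varrho_*$ and contained in $\mathcal S$.

A Hermitian operator is *block-positive* if its expectation in every product vector is non-negative. Product projectors span the Hermitian operators, and each belongs to a resolution of the identity into product projectors. Hence a non-zero block-positive operator has positive trace, and those of unit trace form a compact set. Define
$$R(\mathbf d)=\max\{\operatorname{Tr}W^2 : W \text{ block-positive},\ \operatorname{Tr}W=1\}.$$

**Lemma 2.1.** $r(\mathbf d)=[d\,(dR(\mathbf d)-1)]^{-1/2}$.

**Proof.** By the separation theorem, $\mathcal S$ is cut out by the inequalities $\operatorname{Tr}W\varrho\ge0$, where $W$ is block-positive of unit trace. The hyperplane belonging to $W$ lies at distance $1/(d\|W-\varrho_*\|_{\rm HS})$ from $\varrho_*$, and $\|W-\varrho_*\|_{\rm HS}^2=\operatorname{Tr}W^2-1/d$. □

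### 2.3. Qubit slices & the base norm

Let $\mathcal C_N$ be the cone of block-positive operators on $N$ qubits. For a Hermitian operator $D$ on $N$ qubits, put
$$\|D\|^2=2^N\operatorname{Tr}D^2-(\operatorname{Tr}D)^2,\qquad \nu(D)=\min\{\operatorname{Tr}S : S\pm D\in\mathcal C_N\}.$$
Here $\|D\|^2$ is the sum of $(\operatorname{Tr}DP)^2$ over all Pauli strings $P\neq I$, so $\|\cdot\|$ is a seminorm. The function $\nu$ is a norm, called the base norm.

Let $\sigma_0=I$ and let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. For $D$ on $N+1$ qubits and $u\in\mathbb R^4$, define the *slice*
$$D(u)=\operatorname{Tr}_{N+1}\Big[D\Big(I\otimes\sum_{\mu=0}^3u_\mu\sigma_\mu\Big)\Big].$$
We write $e_0,\dots,e_3$ for the standard basis and identify $x\in\mathbb R^3$ with $(0,x)$. If $D\in\mathcal C_{N+1}$ and $u$ lies in the Lorentz cone $\mathcal L=\{te_0+x: t\ge|x|\}$, then $D(u)\in\mathcal C_N$.

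The *Bloch vector* of $D$ is the vector $z\in\mathbb R^3$ with $\operatorname{Tr}D(x)=z\cdot x$. For every orthonormal basis $x_1,x_2,x_3$ of $\mathbb R^3$,
$$\|D\|^2=|z|^2+\|D(e_0)\|^2+\sum_{k=1}^3\|D(x_k)\|^2. \tag{1}$$

**Lemma 2.2.** *Let $S\pm D\in\mathcal C_{N+1}$, where $S$ has trace $p$ and Bloch vector $z$. Let $x$ be a unit vector. If $\xi\perp x$, $|\xi|<1$ and $X=(e_0-\xi)/\sqrt{1-|\xi|^2}$, then $S(X)\pm D(x)\in\mathcal C_N$. Moreover,*
$$\nu(D(x))^2\le p^2-|z\times x|^2. \tag{2}$$

**Proof.** Both $X+x$ and $X-x$ lie in $\mathcal L$, and
$$2\,[S(X)\pm D(x)]=(S\pm D)(X+x)+(S\mp D)(X-x).$$
This proves the first claim and gives $\nu(D(x))\le(p-z\cdot\xi)/\sqrt{1-|\xi|^2}$. Since $S\in\mathcal C_{N+1}$, we have $|z|\le p$. The case $p=0$ is trivial. Otherwise let $\xi$ tend to $(z-(z\cdot x)x)/p$. □

We also use standard facts about continuous maps of the sphere $\mathbb S^2$ to itself (Hatcher (2002), section 2.2 and proposition 2B.6). The degree is multiplicative and homotopy invariant. The antipodal map has degree $-1$, and every odd map has odd degree. Two maps that are nowhere antipodal are homotopic.

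## 3. A note on Hildebrand's bound

Put
$$m_N=\lceil3^N/4\rceil,\qquad R_N=(m_N+1)/2^N.$$
Thus $m_2,m_3,m_4,m_5=3,7,21,61$. We have $m_{N+1}=3m_N-2$ for even $N$, and $m_{N+1}=3m_N$ for odd $N$. By lemma 2.1, the best earlier results take the following form.

**Theorem 3.1.** (Gurvits and Barnum (2002, 2005)) *For two parties, $R(\mathbf d)=1$. For $N$ parties of dimension $\delta$,*
$$R(\delta,\dots,\delta)\le\delta^{-N}\big[(2\delta-1)^{N-2}(\delta^2-1)+1\big].$$

**Theorem 3.2.** (Hildebrand (2006, 2007)) *For $N\ge3$ qubits,*
$$R_N\le R(2,\dots,2)\le2^{-N}\big(\tfrac{17}{2}\,3^{N-3}+1\big).$$

We recall the example behind Hildebrand's lower bound. Regard $x_1,\dots,x_N\in\mathbb R^3$ as imaginary quaternions. Let $T(x_1,\dots,x_N)$ be the real part of $x_1\cdots x_N$ if $N$ is even, and its $\mathbf i$-component if $N$ is odd. Then $|T|\le1$ on unit vectors, so
$$W_T=2^{-N}\Big(I+\sum_{k_1,\dots,k_N=1}^3T(e_{k_1},\dots,e_{k_N})\,\sigma_{k_1}\otimes\dots\otimes\sigma_{k_N}\Big) \tag{3}$$
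is block-positive. Exactly $m_N$ of the coefficients equal $\pm1$, and the others vanish. Hence $\|W_T\|^2=m_N$ and $\operatorname{Tr}W_T^2=R_N$. We show that no block-positive operator does better.

**Proposition 3.3.** *For every $N\ge2$, we have $R(2,\dots,2)=R_N$.*

The proof is an induction on two statements. Define the open symmetric set
$$\mathcal G_N=\{D:\ \|D\|^2>(\operatorname{Tr}D)^2+(m_N-1)\,\nu(D)^2\}.$$

- $(\mathrm I_N)$: Every $W\in\mathcal C_N$ satisfies $\|W\|^2\le m_N(\operatorname{Tr}W)^2$.
- $(\mathrm O_N)$: There is a locally constant function $\chi_N:\mathcal G_N\to\{\pm1\}$ with $\chi_N(-D)=-\chi_N(D)$.

We prove $(\mathrm I_N)$ for all $N$ and $(\mathrm O_N)$ for even $N$. Adding one party at a time is the method of Gurvits and Barnum (2005) and of Hildebrand (2006). The latter also used Lorentz cones, and used the oddness of the $3\times3$ determinant to find slices of small norm. The functions $\chi_N$ extend that idea to general operators on any even number of qubits.

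Two consequences of $(\mathrm I_N)$ will be used repeatedly. Writing $2D=(S+D)-(S-D)$ gives
$$\|D\|^2\le m_N\,\nu(D)^2. \tag{4}$$
Next, in the setting of lemma 2.2 we have $\nu(D(e_0\pm x))\le p\pm z\cdot x$. By (4) and the parallelogram law,
$$\|D(e_0)\|^2+\|D(x)\|^2\le m_N\big(p^2+(z\cdot x)^2\big). \tag{5}$$

**Lemma 3.4.** *Statements $(\mathrm I_2)$ and $(\mathrm O_2)$ hold.*

**Proof.** Statement $(\mathrm I_2)$ is part of theorem 3.1. By Størmer (1963) and Woronowicz (1976), every element of $\mathcal C_2$ has the form $P+Q^\Gamma$, where $P,Q\ge0$ and $\Gamma$ is the partial transpose.

Let $Z(D)$ be the set of quadruples $P,P',Q,Q'\ge0$ satisfying
$$D=P-P'+(Q-Q')^\Gamma,\qquad \operatorname{Tr}(P+P'+Q+Q')=\nu(D).$$
This set is convex. It is non-empty, as we see by decomposing $(S\pm D)/2$ for an optimal $S$. For a quadruple in $Z(D)$, put $u=(\operatorname{Tr}P,\operatorname{Tr}P')$ and $v=(\operatorname{Tr}Q,\operatorname{Tr}Q')$. Since $\operatorname{Tr}PP'\ge0$, we have $\|P-P'\|_{\rm HS}\le|u|$. Likewise $\|(Q-Q')^\Gamma\|_{\rm HS}\le|v|$.

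If $\det(u,v)=0$, then the non-negative vectors $u$ and $v$ are parallel, and
$$\|D\|_{\rm HS}^2\le(|u|+|v|)^2=|u+v|^2=\tfrac12\big[\nu(D)^2+(\operatorname{Tr}D)^2\big].$$
This says that $D\notin\mathcal G_2$. So for $D\in\mathcal G_2$ the determinant has a constant non-zero sign on $Z(D)$, which we call $\chi_2(D)$.

Exchanging primed and unprimed operators shows that $\chi_2$ is odd. If $D_k\to D$, any choice of elements of $Z(D_k)$ is bounded and has all its limit points in $Z(D)$. Hence $\chi_2$ is locally constant. □

**Lemma 3.5.** *Assume $(\mathrm O_N)$, and let $D$ act on $N+1$ qubits. Let $Q$ be a quadratic form on $\mathbb R^3$ such that $D(x)\in\mathcal G_N$ whenever $|x|=1$ and $Q(x)>0$. Then $Q$ has at most one positive eigenvalue, counted with multiplicity.*

**Proof.** Otherwise $Q$ is positive on a great circle. On that circle $\chi_N(D(x))$ would be both constant and odd. □

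**Lemma 3.6.** *Assume $(\mathrm I_N)$ and put $m=m_N$. If $W\in\mathcal C_{N+1}$ has trace $p$ and Bloch vector $z$, then*
$$\|W\|^2\le3mp^2-(m-1)|z|^2. \tag{6}$$
*If $(\mathrm O_N)$ also holds, then*
$$\|W\|^2\le(3m-2)p^2-(m-3)|z|^2. \tag{7}$$

**Proof.** Normalize to $p=1$, and use (2) and (5) with $S=D=W$. For real $t$, consider the form
$$Q_t(x)=\|W(x)\|^2-m(z\cdot x)^2-t(1-|z|^2)|x|^2.$$
Suppose that an orthonormal basis satisfies $Q_t(x_2)\le0$ and $Q_t(x_3)\le0$. Then (1), with (5) applied at $x_1$, gives
$$\|W\|^2\le|z|^2+m(1+|z|^2)+2t(1-|z|^2).$$
For $t=m$, every basis qualifies by (2) and (4). This proves (6).

For $t=m-1$, a unit vector with $Q_t(x)>0$ satisfies
$$\|W(x)\|^2>(z\cdot x)^2+(m-1)(1-|z\times x|^2).$$
By (2), this implies $W(x)\in\mathcal G_N$. By lemma 3.5, a suitably ordered eigenbasis of $Q_t$ qualifies. This proves (7). □

**Lemma 3.7.** *Let $N\ge2$ be even. Then $(\mathrm I_N)$ and $(\mathrm O_N)$ together imply $(\mathrm O_{N+2})$.*

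**Proof.** This is given in Appendix A.

**Proof of proposition 3.3.** Lemma 3.4 starts the induction. Suppose that $(\mathrm I_N)$ and $(\mathrm O_N)$ hold for an even $N$. Since $m_N\ge3$, inequality (7) gives $(\mathrm I_{N+1})$. Then (6) gives $(\mathrm I_{N+2})$, and lemma 3.7 gives $(\mathrm O_{N+2})$. So $(\mathrm I_N)$ holds for every $N\ge2$, and (3) attains equality. □

**Remark 3.8.** Formula (3) gives a block-positive operator for every real tensor $T$ of spectral norm at most one. Therefore the least ratio of spectral to Frobenius norm among real $3\times\dots\times3$ tensors of order $N$ is exactly $m_N^{-1/2}$. This *best rank-one approximation ratio* was known for $N=3$ (Hildebrand (2006), Agrachev *et al* (2020)) and for $N=4$ (Hildebrand (2007)).

## 4. The separable ball in arbitrary dimensions

Our main theorem shows that the qubit value also governs systems with larger parties.

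**Theorem 4.1.** *For $N\ge2$ parties of any dimensions,*
$$R_N\le R(\mathbf d)\le\max\{R_N,\,2^{N/2-1}\}. \tag{8}$$
*Moreover, $R(\mathbf d)=R_N$ in each of the following cases:*

1. *all parties are qubits;*
2. *at least five parties are qubits;*
3. *$N\ge12$.*

*In these cases $r(\mathbf d)=[d(dR_N-1)]^{-1/2}$. For $N$ qubits this equals $(2^N\lceil3^N/4\rceil)^{-1/2}$.*

The proof rests on the following alternative. A party can either be replaced by a qubit at no loss, or be discarded at the cost of a factor $\sqrt2$. This factor is smaller than the growth rate $3/2$ of $R_N$.

**Lemma 4.2.** *Write $\mathbf d=(d_1,\mathbf d')$. Then $R(\mathbf d)\le\max\{R(2,\mathbf d'),\,\sqrt2\,R(\mathbf d')\}$.*

**Proof.** This is given in Appendix B.

**Proof of theorem 4.1.** Extending (3) by zero to the larger local spaces preserves block-positivity, trace and Hilbert–Schmidt norm. This gives the lower bound. Case 1 is proposition 3.3.

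For $N\ge6$, the recursion for $m_N$ gives
$$\frac{R_N}{R_{N-1}}\ge\frac32-\frac{2}{m_{N-1}+1}\ge\frac32-\frac1{31}>\sqrt2. \tag{9}$$

We prove the upper bound in (8) by induction on $N$. For $N=2$ it is theorem 3.1. For $N\ge3$, apply lemma 4.2 to each party in turn. Proposition 3.3 and the induction hypothesis give
$$R(\mathbf d)\le\max\{R_N,\ \sqrt2R_{N-1},\ 2^{N/2-1}\}.$$
For $N\ge6$, the middle term is at most the first, by (9). For $N=3,4,5$ it is at most the last, since $R_2=R_3=1$ and $R_4=11/8$. This proves (8).

For case 2, use induction on the number of parties that are not qubits. If there is such a party, then $N\ge6$. Applying lemma 4.2 to that party gives $R(\mathbf d)\le\max\{R_N,\sqrt2R_{N-1}\}=R_N$.

Finally, $R_N>\frac14(3/2)^N=\frac12(9/8)^{N/2}\,2^{N/2-1}$ and $(9/8)^6>2$. So case 3 follows from (8). Lemma 2.1 gives the radius. □

Since $\|\varrho-\varrho_*\|^2_{\rm HS}=\operatorname{Tr}\varrho^2-1/d$, the theorem can be read as a purity criterion.

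**Corollary 4.3.** *In cases 1–3, every state with $\operatorname{Tr}\varrho^2\le1/(d-R_N^{-1})$ is fully separable. The threshold is $1/7$ for three qubits and $11/168$ for four qubits.*

**Remark 4.4.** For equal local dimensions $\delta\ge3$, the bound of theorem 3.1 grows like $(2-1/\delta)^N$ and exceeds $\frac89(5/3)^{N-2}$. Thus (8) improves it for every $N\ge3$, and the true growth rate is $(3/2)^N$ for all $\delta$. Outside cases 1–3 we do not determine $R(\mathbf d)$ exactly for $N\ge3$, but the two sides of (8) differ by a factor less than $3/2$.

## 5. Optimal quantum sign permutation polytopes

### 5.1. Polytopes around the maximally mixed state

**Corollary 5.1.** *In cases 1–3 of theorem 4.1, the polytope $\varrho_*+\mathcal V_{\pm\pi(a)}$ consists of fully separable states in every orientation if and only if*
$$|a|^2\le\frac1{d(dR_N-1)}.$$

**Proof.** Every vertex lies at distance $|a|$ from $\varrho_*$. Conversely, every unit-trace Hermitian operator at that distance is a vertex in some orientation. □

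### 5.2. Polytopes around a given state

Let $\mathcal K$ be a convex set of states containing $\mathcal S$. Examples are the biseparable states and the three-qubit W class. The standard argument of mixing with the separable ball, used for instance by Shang and Gühne (2018), now has a sharp constant.

**Corollary 5.2.** *Let $\varrho=\lambda\varrho_*+(1-\lambda)\varsigma$, with $\varsigma\in\mathcal K$ and $0<\lambda\le1$. Then $\mathcal K$ contains the ball of radius $\lambda r(\mathbf d)$ around $\varrho$. It therefore contains $\varrho+\mathcal V_{\pm\pi(a)}$ in every orientation whenever $|a|\le\lambda r(\mathbf d)$. In cases 1–3, and for each $\lambda$, no larger radius is valid for all such $\varsigma$ and $\mathcal K$.*

**Proof.** If $\Delta$ is traceless and $\|\Delta\|_{\rm HS}\le\lambda r(\mathbf d)$, then
$$\varrho+\Delta=\lambda(\varrho_*+\Delta/\lambda)+(1-\lambda)\varsigma\in\mathcal K.$$
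For sharpness, take $\mathcal K=\mathcal S$ and let $\varsigma$ be a product state on which $T=-1$. Then $\operatorname{Tr}W_T\varrho=\lambda/d$, so the hyperplane of $W_T$ lies at distance $\lambda r(\mathbf d)$ from $\varrho$. □

**Algorithm 5.3. Robustness from one linear program**

**Input:** A state $\varrho$, and states $\varrho_1,\dots,\varrho_l\in\mathcal K$ whose convex hull contains $\varrho$.

**Output:** A radius $\epsilon$ such that the $\epsilon$-ball around $\varrho$ lies in $\mathcal K$. Its volume is $\pi^{n/2}\epsilon^n/\Gamma(n/2+1)$.

**Procedure:**

(i) Maximize $\lambda$ subject to $\varrho=\lambda\varrho_*+\sum_i\lambda_i\varrho_i$ and $\lambda,\lambda_i\ge0$.

(ii) Put $\bar R=R_N$ in cases 1–3, and $\bar R=\max\{R_N,2^{N/2-1}\}$ otherwise.

(iii) Return $\epsilon=\lambda/\sqrt{d(d\bar R-1)}$.

Step (i) replaces the tests of $2n$ vertices in Wilmott *et al* (2010). It gives $\lambda>0$ whenever $\varrho$ is an interior point of the hull, which is exactly when their algorithm gives $\alpha>0$. Steps (ii) and (iii) are justified by theorem 4.1 and corollary 5.2. □

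To compare the two certificates, we bound what any cross-polytope can achieve.

**Proposition 5.4.** *Let $\varrho$ be as in corollary 5.2, and suppose that the kernel of $(1-\lambda)\varsigma$ has dimension $h\ge1$. If, in some orientation, all the vertices $\varrho\pm\alpha F_k$ are states, then the inradius of their convex hull satisfies*
$$\frac{\alpha}{\sqrt n}\le\frac{\lambda}{\sqrt{d(dh-1)}}.$$

**Proof.** Let $\Pi$ project onto the kernel. Then $\lambda\Pi/d\pm\alpha\Pi F_k\Pi\ge0$, so $\alpha^2\|\Pi F_k\Pi\|^2_{\rm HS}\le h\lambda^2/d^2$.

The map $F\mapsto\Pi F\Pi$ is an orthogonal projection of rank $h^2$, and $I/\sqrt d$ completes the $F_k$ to an orthonormal basis. Hence $\sum_k\|\Pi F_k\Pi\|_{\rm HS}^2=h^2-h/d$. Summing over $k$ gives the claim. □

Thus corollary 5.2 certifies a larger radius than every cross-polytope as soon as $h>R(\mathbf d)$. For a pure $N$-qubit state $\varsigma\in\mathcal K$ under white noise, the gain is at least
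$$\gamma_N=\sqrt{(4^N-2^N-1)/m_N}\ \sim\ 2\,(4/3)^{N/2}.$$
For the noisy three-qubit W state in the W class, this is about $2.8$. Since $n!\ge(n/e)^n$, the cube inscribed in our ball has at least $(\gamma_N/e)^n$ times the volume of any such cross-polytope. When $\varsigma$ has full or nearly full rank, we claim no ordering between the two certificates.

## 6. Conclusion

We determined the largest fully separable ball around the maximally mixed state for all multi-qubit systems, for all systems containing five qubits, and for all systems of twelve or more parties. In these cases the result identifies the sign permutation polytopes at that state which are separable in every orientation. It also gives the optimal robustness radius that follows from a given weight of white noise. The exact radius remains open for the other systems of three to eleven parties, where (8) bounds it independently of the local dimensions.

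## Appendix A

**Proof of lemma 3.7.** Put $m=m_N\ge3$ and $M=m_{N+1}=3m-2\ge7$, so that $m_{N+2}=3M$. By lemma 3.6, $(\mathrm I_{N+1})$ and $(\mathrm I_{N+2})$ hold.

For $D$ on $N+2$ qubits, write $D(u,v)$ for the slice in the last two qubits. Write $D(u,\cdot)$ and $D(\cdot,v)$ for the slices in only one of them. The set $\mathcal G^+=\chi_N^{-1}(1)$ is open and disjoint from $-\mathcal G^+$.

*Step 1: selections define a sign.* Let $f:\mathbb S^2\to\mathbb S^2$ be odd and continuous. Call $f$ a *left selection* for $D$ if $D(f(y),y)\in\mathcal G^+$ for all $y$. Call it a *right selection* if $D(x,f(x))\in\mathcal G^+$ for all $x$. A selection has odd, hence non-zero, degree.

Two selections of the same kind are nowhere antipodal, so they have the same degree. Now let $f$ be a left selection and $f'$ a right selection. If $f'(f(y))=-y$ for some $y$, then both $D(f(y),y)$ and its negative lie in $\mathcal G^+$, which is impossible. Hence $f'\circ f$ is homotopic to the identity, and $\deg f'\deg f=1$.

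So $\chi_{N+2}(D)=\operatorname{sign}\deg f$ does not depend on the selection. By compactness, a selection for $D$ is also a selection for all nearby operators, so $\chi_{N+2}$ is locally constant. It is odd, because $-f$ is a selection for $-D$ and $\deg(-f)=-\deg f$.

It remains to find a selection for each $D\in\mathcal G_{N+2}$.

*Step 2: the Bloch vectors are short.* Scale so that $\nu(D)=1$, and choose $S$ of unit trace with $S\pm D\in\mathcal C_{N+2}$. Put $\tau=\operatorname{Tr}D$. Define vectors $a,b,\beta\in\mathbb R^3$ and $3\times3$ matrices $\Sigma,L$ by
$$\operatorname{Tr}S(e_0+x,e_0+y)=1+a\cdot x+b\cdot y+x\cdot\Sigma y,$$
$$\operatorname{Tr}D(e_0,y)=\beta\cdot y,\qquad \operatorname{Tr}D(x,y)=x\cdot Ly.$$
Exchanging the last two qubits exchanges left and right selections, and also exchanges the two sides of the following inequality. We may therefore assume that
$$\|D(e_0,\cdot)\|^2-|a|^2\le\|D(\cdot,e_0)\|^2-|b|^2. \tag{A.1}$$
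We will construct a left selection.

By hypothesis and by (4),
$$3M-1+\tau^2<\|D\|^2\le3M. \tag{A.2}$$
In particular, $|\tau|<1$. We use the Cauchy–Schwarz inequality in the form
$$\Big(\frac{t_++t_-}2\Big)^2\le\frac{p_++p_-}{4}\sum_\pm\frac{t_\pm^2}{p_\pm}\qquad(p_\pm>0). \tag{A.3}$$
Take $t_\pm=\|S\pm D\|$ and $p_\pm=1\pm\tau$, and apply (6) to $S\pm D$. This gives
$$\|D\|^2\le3M-\frac{M-1}2\sum_\pm\frac{|b\pm\beta|^2}{1\pm\tau}\le3M-\frac{6(|b|^2+|\beta|^2)}{1+|\tau|}.$$
Comparison with (A.2) yields
$$|b|^2+|\beta|^2<\tfrac16(1-\tau^2)(1+|\tau|)\le\tfrac16\cdot\tfrac{32}{27}<\tfrac15. \tag{A.4}$$
The same argument for the other qubit gives $|a|^2<1/5$.

*Step 3: two bounds on the base norm.* Fix a unit vector $y$ and put
$$b_\perp=b-(b\cdot y)y,\qquad c=\sqrt{1-|b_\perp|^2},\qquad \eta=\frac{|\beta\cdot y|}{c},$$
$$g=\frac{a-\Sigma b_\perp}{c},\qquad H=\Sigma-ab^{\mathsf T}.$$
By (A.4), $c^2>4/5$ and $\eta<1/2$. Let $x$ be a unit vector.

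For the first bound, put $Y=(e_0-b_\perp)/c$. By lemma 2.2, the operators $P_\pm=S(\cdot,Y)\pm D(\cdot,y)$ lie in $\mathcal C_{N+1}$. They have traces $c\pm\beta\cdot y$ and Bloch vectors $g\pm Ly$. Also $2D(x,y)=P_+(x)-P_-(x)$. Apply (2) to each of $P_\pm$, and then apply (A.3) with $p_\pm=c\pm\beta\cdot y$. We obtain
$$\nu(D(x,y))^2\le c^2-\frac c2\sum_\pm\frac{|(g\pm Ly)\times x|^2}{c\pm\beta\cdot y}\le c^2-\frac{|g\times x|^2+|Ly\times x|^2}{1+\eta}. \tag{A.5}$$

For the second bound, write $2D(x,y)=D(e_0+x,y)-D(e_0-x,y)$. The operator $S(e_0\pm x,\cdot)$ has trace $p_\pm=1\pm a\cdot x$ and Bloch vector $p_\pm b\pm H^{\mathsf T}x$. Apply (2) to the pair $S(e_0\pm x,\cdot)$, $D(e_0\pm x,\cdot)$ in the direction $y$, and then apply (A.3). We obtain
$$\nu(D(x,y))^2\le1-\frac12\sum_\pm\frac{|(p_\pm b\pm H^{\mathsf T}x)\times y|^2}{p_\pm}\le c^2-|H^{\mathsf T}x\times y|^2. \tag{A.6}$$
In the last step the cross terms cancel, and $\frac12\sum_\pm p_\pm^{-1}\ge1$.

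Define a quadratic form in $x$ by
$$\begin{aligned}Q_y(x)={}&\|D(x,y)\|^2-(x\cdot Ly)^2-(m-1)c^2|x|^2\\&+|g\times x|^2+|Ly\times x|^2+(1-\eta)\,|H^{\mathsf T}x\times y|^2.\end{aligned}$$
Add (A.5), (A.6) and the weaker bound $\nu(D(x,y))^2\le c^2$, with respective weights $1+\eta$, $1-\eta$ and $m-3$. For unit $x$ this gives
$$Q_y(x)\le\|D(x,y)\|^2-(\operatorname{Tr}D(x,y))^2-(m-1)\,\nu(D(x,y))^2.$$
Hence $Q_y(x)>0$ implies $D(x,y)\in\mathcal G_N$. By lemma 3.5, $Q_y$ has at most one positive eigenvalue.

*Step 4: the trace of $Q_y$ is positive.* Put $h=\sum_{k=1}^3|H^{\mathsf T}e_k\times y|^2$ and $E=2|g|^2+(1-\eta)h$. Since $3(m-1)=M-1$,
$$\operatorname{tr}Q_y=\sum_{k=1}^3\|D(e_k,y)\|^2+|Ly|^2-(M-1)c^2+E. \tag{A.7}$$

We claim that $E\ge|a|^2$. The number $h$ is the squared Frobenius norm of $H$ restricted to $y^\perp$, so $|Hb_\perp|\le\sqrt h\,|b_\perp|$. Also $c^2a=cg+Hb_\perp$. By the Cauchy–Schwarz inequality,
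$$c^4|a|^2\le\Big(\frac{c^2}2+\frac{|b_\perp|^2}{1-\eta}\Big)E.$$
By (A.4), $|b_\perp|^2\le\frac15-\frac45\eta^2$. This is at most $\frac6{25}(1-\eta)$, because $20\eta^2-6\eta+1>0$ for all real $\eta$. Moreover $\frac6{25}\le c^2(c^2-\frac12)$, because $c^2>\frac45$. So the bracket is at most $c^4$, and the claim follows.

Complete $y$ to an orthonormal basis $y_1,y_2,y$. Applying (1) twice gives
$$\begin{aligned}\|D\|^2={}&\Big[\|D(\cdot,e_0)\|^2+\sum_{j=1}^2\|D(\cdot,y_j)\|^2\Big]+\Big[|\beta|^2+\|D(e_0,y)\|^2\Big]\\&+\Big[\sum_{k=1}^3\|D(e_k,y)\|^2+|Ly|^2\Big].\end{aligned}$$
We bound the three brackets in turn.

- By (5) at $y_1$ and at $y_2$, the first is at most $M(2+|b_\perp|^2)-\|D(\cdot,e_0)\|^2$.
- By (1), the second is at most $\|D(e_0,\cdot)\|^2$.
- By (A.7) and the claim, the third is at most $\operatorname{tr}Q_y+(M-1)(1-|b_\perp|^2)-|a|^2$.

Adding these bounds and using (A.1), we find
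$$\begin{aligned}\|D\|^2&\le3M-1+\operatorname{tr}Q_y+\big(\|D(e_0,\cdot)\|^2-|a|^2\big)-\big(\|D(\cdot,e_0)\|^2-|b_\perp|^2\big)\\&\le3M-1+\operatorname{tr}Q_y.\end{aligned}$$
By (A.2), $\operatorname{tr}Q_y>0$.

*Step 5: the selection.* For every $y$, the form $Q_y$ has exactly one positive eigenvalue. The form is continuous in $y$, so the corresponding eigenline is continuous in $y$. The two unit vectors on this line give slices in $\mathcal G_N$ of opposite signs. Let $f(y)$ be the one with $D(f(y),y)\in\mathcal G^+$.

The map $f$ is continuous because $\mathcal G^+$ is open. It is odd because $Q_{-y}=Q_y$ and $D(-x,-y)=D(x,y)$. Hence $f$ is a left selection. □

## Appendix B

**Proof of lemma 4.2.** Put $\Lambda=\max\{R(2,\mathbf d'),\sqrt2R(\mathbf d')\}$, and let $W$ be block-positive of unit trace. Following Gurvits and Barnum (2005), write $W=\sum_{j,k}|j\rangle\langle k|\otimes W_{jk}$ in an eigenbasis of the first marginal. Then $\operatorname{Tr}W_{jk}=p_j\delta_{jk}$, where $p_1\ge p_2\ge\dots\ge0$ and $\sum_jp_j=1$. Put
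$$\omega_{jk}=\frac{\sqrt2}{\Lambda}\|W_{jk}\|_{\rm HS}^2,\qquad \Omega=\sum_{j,k}\omega_{jk},\qquad s=p_1+p_2,\qquad t=1-s.$$
We must show that $\Omega\le\sqrt2$.

Compressing the first party to one or to two levels preserves block-positivity. Therefore
$$\omega_{jj}\le p_j^2, \tag{B.1}$$
$$\sum_{j,k\le2}\omega_{jk}\le\sqrt2\,s^2. \tag{B.2}$$

Next take $c_j\ge0$, and let $\psi=\sum_j\sqrt{c_j}\,e^{i\phi_j}|j\rangle$ with independent uniform phases. The operator $\langle\psi|W|\psi\rangle$ on the other parties is block-positive and has trace $\sum_jc_jp_j$. The mean of its squared Hilbert–Schmidt norm is
$$\Big\|\sum_jc_jW_{jj}\Big\|_{\rm HS}^2+\sum_{j\ne k}c_jc_k\|W_{jk}\|^2_{\rm HS}.$$
Dropping the first term gives
$$\sum_{j\ne k}c_jc_k\,\omega_{jk}\le\Big(\sum_jc_jp_j\Big)^2. \tag{B.3}$$

Put $\kappa=\sqrt2-1$, so that $\kappa^2=1-2\kappa$. Taking all $c_j=1$ and using (B.1) gives $\Omega\le1+\sum_jp_j^2$. We are therefore done whenever $\sum_jp_j^2\le\kappa$. Note also that $p_2\ge\kappa p_1$ implies $p_1^2+p_2^2\le(1-\kappa)s^2$. There are four cases.

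*Case 1: $p_2\ge\kappa p_1$ and $t>\kappa s$.* Here $s<1/\sqrt2$, and $p_j\le s/2$ for $j\ge3$. Hence
$$\sum_jp_j^2\le(1-\kappa)s^2+\frac{st}2=\Big(\frac12-\kappa\Big)s^2+\frac s2<0.4<\kappa.$$

*Case 2: $p_2\ge\kappa p_1$ and $t\le\kappa s$.* Let $0<\theta\le1$. Use (B.3) with $c_1=c_2=\sqrt\theta$ and $c_j=1/\sqrt\theta$ for $j\ge3$. Add $1-\theta$ times (B.2). Then add (B.1), with weight $\theta$ for $j\le2$ and weight $1$ for $j\ge3$. Every $\omega_{jk}$ now has weight at least one, so
$$\begin{aligned}\Omega&\le\Big(\sqrt\theta\,s+\frac{t}{\sqrt\theta}\Big)^2+(1-\theta)\sqrt2\,s^2+\theta(1-\kappa)s^2+t^2\\&=\sqrt2\,s^2+2st+t^2+\theta\kappa^2s^2+\frac{t^2}{\theta}.\end{aligned}$$
Choose $\theta=t/(\kappa s)$, or let $\theta\to0$ if $t=0$. Then $\Omega\le\sqrt2s^2+2\sqrt2st+t^2\le\sqrt2$.

*Case 3: $p_2<\kappa p_1$ and $p_1\le1/2$.* Here
$$\sum_jp_j^2\le p_1^2+\kappa p_1(1-p_1)\le\frac{1+\kappa}4<\kappa.$$

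*Case 4: $p_2<\kappa p_1$ and $p_1>1/2$.* Use (B.3) with $c_1=\sqrt{(1-p_1)/p_1}$ and $c_j=1/c_1$ for $j\ge2$. If $p_1=1$, let $c_1\to0$ instead. Together with (B.1), this gives
$$\Omega\le4p_1(1-p_1)+\sum_jp_j^2.$$
If $p_1\ge1/\sqrt2$, the right side is at most $1+2p_1(1-p_1)\le\sqrt2$.

Otherwise put $u=1-\sqrt2p_1>0$. The numbers $p_2,p_3,\dots$ lie in $[0,\kappa p_1]$ and sum to $\kappa p_1+u$. On the polytope defined by these constraints, the sum of squares is greatest at a vertex. At a vertex, all coordinates but at most one equal $0$ or $\kappa p_1$. So one coordinate equals $\kappa p_1$ and the others sum to $u$. Hence $\sum_{j\ge2}p_j^2\le\kappa^2p_1^2+u^2$, and
$$\Omega\le4p_1-3p_1^2+\kappa^2p_1^2+u^2=\sqrt2-\kappa u^2\le\sqrt2.\qquad\square$$
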